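# A short proof of Izumi's theorem on near-group categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izumi determined the possible groups and multiplicities of unitary near-group categories of integer dimension, showed that every extra-special 2-group occurs for exactly three such categories, and proved a divisibility theorem in the irrational case. We give a short algebraic proof of his main theorem. The key step is a dimension count showing that three representations of the group have the same commutant. No operator algebras are used, and the rational case does not require unitarity.

## 1. Introduction

A *near-group category* is a fusion category $\mathcal C$ over $\mathbb C$ with exactly one non-invertible simple object $\rho$ up to isomorphism. If $G$ is the group of invertible objects, the fusion rules are
$$g\otimes\rho\cong\rho\cong\rho\otimes g,\qquad \rho\otimes\rho\cong\bigoplus_{g\in G}g\ \oplus\ m\rho .$$
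The case $m=0$ was classified by Tambara and Yamagami [TY], and there $G$ is abelian. We assume $m>0$ throughout, and put
$$n=|G|,\qquad d=\frac{m+\sqrt{m^2+4n}}2,\qquad t=d-m=\frac nd .$$
Both $d$ and $t$ are positive algebraic integers.

We call $\mathcal C$ *pseudo-unitary* if it has a spherical structure in which all simple objects have positive dimension. In that structure $\dim g=1$ and $\dim\rho=d$. Unitary (C\*) fusion categories are pseudo-unitary. So is every near-group category with rational $d$, since its Frobenius–Perron dimension is an integer [ENO, Propositions 8.23 and 8.24].

**Theorem.** *Let $\mathcal C$ be a pseudo-unitary near-group category with $m>0$.*

*(a) If $d$ is irrational, then $G$ is abelian and $n$ divides $m$.*

*(b) If $d$ is rational, then either $G$ is abelian and $m=n-1$, or $G$ is an extra-special 2-group of order $2^{2a+1}$ and $m=2^a$, with $a\ge1$.*

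*(c) For each extra-special 2-group $G$, there are exactly three near-group categories with group $G$ up to tensor equivalence, and exactly three unitary ones up to unitary tensor equivalence.*

### Previous work

For unitary categories this is the main theorem of Izumi [I, Theorem 1.1]. His proof runs through Sections 2–6 of [I], about forty pages, which also develop tools for the irrational case. It realizes $\mathcal C$ by endomorphisms of a type III factor. It then uses Popa's classification of subfactors, a reconstruction theorem for Cuntz algebra endomorphisms, an analysis of intermediate subfactors, and a theorem of Siehler [Si] that produces a finite field.

Parts of the theorem have other proofs.

- The rational case with $G$ abelian goes back to Siehler [Si] and Etingof–Gelaki–Ostrik [EGO].
- Evans and Gannon [EG] proved (a) for unitary categories under an extra assumption.
- Nikshych and Ostrik [O2, Appendix] used the Drinfeld center to prove (a) without unitarity. They also showed that $G$ is cyclic if $m=n-1$ and nonabelian if $0<m<n-1$.
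- Izumi and Tucker [IT] constructed the categories in (c) algebraically. They rely on [I] for completeness of the list.

I know of no proof other than Izumi's that a nonabelian $G$ must be extra-special, or that there are at most three categories for such a group. The nonabelian classification is still quoted with the unitarity hypothesis in [IT] and [Sc].

### What is new

1. A commutant count (Section 3) replaces the intermediate subfactors, the ensuing group theory, and Siehler's theorem.
2. The upper bound in (c) comes from writing down all associators (Section 4). The one block not given by a direct formula vanishes because $(-1)^3=-1$. Popa's theorem and Cuntz algebra reconstruction are not needed, and no pentagon equation has to be solved or verified.
3. Existence follows by counting (Section 5). We use the six categories of [I, Example 6.16] and [IT], but need neither explicit cocycles nor a computation of their groups of invertible objects.
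4. As a by-product, (b) and (c) hold without unitarity. For nonabelian $G$ this is new as far as I know.

The bicharacter, the three representations and the character formula in Section 2 are due to Izumi [I, Section 3]. He also used a commutant argument in the special case $t=1$. We reprove everything we need from [I]. Beyond basic facts on fusion categories and finite groups, we use two general results on group-theoretical categories, which are stated in Section 5 and used only there.

### Conventions

We take $\mathcal C$ strict, with unit object $\mathbf 1$, and write $\rho^k=\rho^{\otimes k}$. Juxtaposition of morphisms means composition. In a tensor product of morphisms, $1$ is the identity of $\rho$ and $1_g$ is the identity of $g$. We identify $\operatorname{End}(\rho)$ with $\mathbb C$. The neutral element $e\in G$ is represented by $\mathbf 1$. We write $\operatorname{tr}$ for the spherical trace and $\operatorname{Tr}$ for the trace of a linear operator.

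## 2. Three representations of $G$

### 2.1. Rotation

Since $\rho$ is self-dual, there are $p:\rho^2\to\mathbf 1$ and $q:\mathbf 1\to\rho^2$ with
$$(p\otimes1)(1\otimes q)=1=(1\otimes p)(q\otimes1).\tag{1}$$
The unit occurs once in $\rho^2$, so $pq\neq0$. Define $\varepsilon$ by $pq=\varepsilon d$. For $x\in\operatorname{End}(\rho^2)$,
$$(1\otimes p)(x\otimes1)(1\otimes q)=(p\otimes1)(1\otimes x)(q\otimes1)=\frac{\varepsilon}{d}\operatorname{tr}x.\tag{2}$$
Indeed, $p$ and $q$ span their morphism spaces. So each of the first two expressions is a fixed multiple of a partial trace of $x$, and hence of $\operatorname{tr}x$. Taking $x$ to be the identity gives the constant.

Let $W=\operatorname{Hom}(\rho^2,\rho)$, a space of dimension $m$. For $S,T\in W$, put
$$T^\vee=(T\otimes1)(1\otimes q)\in\operatorname{Hom}(\rho,\rho^2),\qquad \beta(S,T)=ST^\vee\in\mathbb C.$$
By duality, $T\mapsto T^\vee$ is bijective, so the bilinear form $\beta$ is nondegenerate. Also by duality, there is a unique $R\in GL(W)$ with
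$$p(T\otimes1)=p(1\otimes RT).$$

**Lemma 1.** *We have $\beta(T,S)=\varepsilon\beta(S,T)$, $\varepsilon=\pm1$, and $R^3=\varepsilon$.*

*Proof.* From (1) and the definition of $R$,
$$(1\otimes p)(T^\vee\otimes1)=T,\qquad (p\otimes1)(1\otimes T^\vee)=R^{-1}T,\qquad (1\otimes T)(q\otimes1)=(RT)^\vee.\tag{3}$$
For the third identity, note that the bijection $y\mapsto(p\otimes1)(1\otimes y)$ sends both sides to $T$.

Apply (2) to $x=T^\vee S$, whose trace is $d\,\beta(S,T)$. By (3) this gives
$$\beta(T,S)=\beta(R^{-1}T,RS)=\varepsilon\beta(S,T).\tag{4}$$
In particular $\varepsilon^2=1$. Using the definition of $R$ twice, and then (3),
$$p(ST^\vee\otimes1)q=p(T\otimes RS)(1\otimes q\otimes1)q=p\bigl(1\otimes (RT)(R^2S)^\vee\bigr)q.$$
Thus $\beta(S,T)=\beta(RT,R^2S)$. By (4), this equals $\beta(T,R^3S)=\varepsilon\beta(R^3S,T)$. Hence $R^3=\varepsilon$. ∎

### 2.2. The invertible objects

Choose isomorphisms $l_g:g\otimes\rho\to\rho$, with $l_e=1$. Define isomorphisms $r_g:\rho\otimes g\to\rho$ and $\mu_{g,h}:g\otimes h\to gh$, and nonzero scalars $\chi(g,h)$, by
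$$p(r_g\otimes1)=p(1\otimes l_g),\tag{5}$$
$$l_{gh}(\mu_{g,h}\otimes1)=l_g(1_g\otimes l_h),\qquad r_h(l_g\otimes1_h)=\chi(g,h)\,l_g(1_g\otimes r_h).\tag{6}$$
This is possible because all the morphism spaces involved are one-dimensional. Then
$$\mu_{gh,k}(\mu_{g,h}\otimes1_k)=\mu_{g,hk}(1_g\otimes\mu_{h,k}),\qquad r_h(r_g\otimes1_h)=r_{gh}(1\otimes\mu_{g,h}).\tag{7}$$
Indeed, the injective map $y\mapsto l_{ghk}(y\otimes1)$ sends both sides of the first identity to $l_g(1_g\otimes l_h)(1_g\otimes1_h\otimes l_k)$. The injective map $y\mapsto p(y\otimes1)$ sends both sides of the second to $p\bigl(1\otimes l_g(1_g\otimes l_h)\bigr)$.

Put
$$U_g=(r_g\otimes1)(1\otimes l_g^{-1})\in\operatorname{End}(\rho^2),\qquad X_g=U_g\otimes1,\qquad Y_g=1\otimes U_g.$$
Pictorially, $U_g$ is a $g$-labelled rung between two $\rho$-strands. We have
$$U_hU_g=U_{gh},\qquad pU_g=p,\qquad U_gq=q.\tag{8}$$
The first identity follows from (6) and (7), since the two occurrences of $\mu_{g,h}$ cancel. The second is (5). The third follows from the second, because $U_gq$ is a multiple of $q$ and $pq\ne0$.

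Both $X_gY_h$ and $Y_hX_g$ have the form $(r_g\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes l_h^{-1})$, with $f=l_g^{-1}r_h$ and $f=(1_g\otimes r_h)(l_g^{-1}\otimes1_h)$ respectively. So (6) gives
$$X_gY_h=\chi(g,h)\,Y_hX_g.\tag{9}$$
By (8) and (9), $\chi$ is multiplicative in each variable.

The line $\operatorname{Hom}(\rho^2,h)$ is spanned by
$$p_h=(1_h\otimes p)(l_h^{-1}\otimes1)=(p\otimes1_h)(1\otimes r_h^{-1}).\tag{10}$$
The two expressions agree because the bijection $y\mapsto(y\otimes1)(1\otimes q)$ sends both to $l_h^{-1}$. For the second expression, use $U_hq=q$ in the form $(r_h^{-1}\otimes1)q=(1\otimes l_h^{-1})q$. From (10),
$$l_h(p_h\otimes1)=(p\otimes1)Y_h^{-1},\qquad r_h(1\otimes p_h)=(1\otimes p)X_h.\tag{11}$$
Compose the first identity on the right with $X_g$, and the second with $Y_g$. By (8) and (9), we obtain respectively
$$p_hU_g=\chi(g,h)\,p_h\qquad\text{and}\qquad p_hU_g=\chi(h,g)\,p_h.\tag{12}$$
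Hence $\chi$ is symmetric.

Finally, let $q_h=(l_h\otimes1)(1_h\otimes q):h\to\rho^2$. Then
$$X_h^{-1}(1\otimes q)=(1\otimes q_h)\,r_h^{-1}.\tag{13}$$
If $h\ne e$, then $pq_h\in\operatorname{Hom}(h,\mathbf 1)=0$. Composing (13) with $1\otimes p$ and using (2), we conclude that
$$\operatorname{tr}U_g=d^2\delta_{g,e}.\tag{14}$$

### 2.3. The representations

Let
$$N=\{g\in G:\chi(g,h)=1\text{ for all }h\in G\}.$$
This is the kernel of a homomorphism $G\to\operatorname{Hom}(G,\mathbb C^\times)$, so $N$ is normal and $G/N$ is abelian. Define representations of $G$ on $W$ by
$$v_0(g)T=TU_g,\qquad v_i(g)=R^{-i}v_0(g)R^i.$$
By Lemma 1, the index $i$ may be read modulo 3.

**Proposition 2.** *For all $i\in\mathbb Z/3$ and $g,h\in G$,*
$$v_{i+1}(h)\,v_i(g)=\chi(g,h)\,v_i(g)\,v_{i+1}(h),\tag{15}$$
$$\operatorname{Tr}v_i(g)=d\,\delta_{g,e}-t\,\mathbb 1_N(g),\tag{16}$$
*where $\mathbb 1_N$ is the indicator function of $N$.*

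*Proof.* It suffices to take $i=0$. Identify $W$ with $\operatorname{Hom}(\rho^3,\mathbf 1)$ by $T\mapsto p(T\otimes1)=p(1\otimes RT)$. Then $v_0(g)$ is right composition with $X_g$, and $v_1(h)$ is right composition with $Y_h$. So (15) follows from (9).

Now compute $\operatorname{tr}U_g$ on the isotypic components of $\rho^2$. By (12) and (14),
$$d^2\delta_{g,e}=\sum_{h\in G}\chi(g,h)+d\operatorname{Tr}v_0(g)=n\,\mathbb 1_N(g)+d\operatorname{Tr}v_0(g).$$
Dividing by $d$ gives (16). ∎

## 3. Proof of (a) and (b)

This section uses only Proposition 2 and the fact that $\chi$ is a symmetric bicharacter.

**Case $N=\{e\}$.** Then $G$ is abelian. The character (16) is $m\delta_{g,e}$, so the trivial representation has multiplicity $m/n$. Thus $n$ divides $m$. Moreover $0<t=n/d<1$, so the algebraic integer $t$ is irrational, and so is $d=m+t$.

**Case $N\ne\{e\}$.** We show that $d$ is an integer and that the conclusion of (b) holds. Together with the first case, this proves (a) and (b).

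*Multiplicities.* Let $\pi$ be an irreducible representation of $G$ that is nontrivial on $N$. Since $N$ is normal, $\pi$ has no nonzero $N$-fixed vector, so its character sums to zero over $N$. By (16), its multiplicity in $v_i$ is
$$\frac{d\dim\pi}{n}=\frac{\dim\pi}{t}.$$
Such a $\pi$ exists, so $t$ is rational. Hence $t$ and $d$ are positive integers.

An irreducible representation trivial on $N$ is one-dimensional. Its multiplicity is $1/t-t|N|/n$, which is less than 1 and therefore 0. Thus
$$[G:N]=t^2,\qquad d=t|N|.$$

*Commutants.* The commutant $v_i(G)'\subseteq\operatorname{End}(W)$ has dimension
$$\sum_{\pi\text{ nontrivial on }N}\frac{(\dim\pi)^2}{t^2}=\frac{n-[G:N]}{t^2}=|N|-1.$$
On $N$, the character (16) is $t(|N|\delta_{g,e}-1)$. So $v_j|_N$ contains every irreducible representation of $N$ except the trivial one, and the linear span of $v_j(N)$ also has dimension $|N|-1$. For $j\ne i$, this span lies in $v_i(G)'$ by (15), so the two are equal. In particular,
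$$v_0(G)'=\operatorname{span}v_1(N)=v_2(G)'.\tag{17}$$

*Commutators act as scalars.* By (15) and the symmetry of $\chi$, the operator $v_0(g)v_1(g)$ commutes with $v_2(G)$. By (17), it therefore commutes with $v_0(G)$. Hence
$$v_0(h)v_0(g)v_1(g)=v_0(g)v_1(g)v_0(h)=\chi(g,h)\,v_0(g)v_0(h)v_1(g),$$
that is,
$$v_0(hgh^{-1}g^{-1})=\chi(g,h)\,\mathrm{id}_W.\tag{18}$$
The representation $v_0$ is faithful, because its character is $0$ or $-t$ away from $e$. So (18) shows that $N$ is the center $Z(G)$.

*Conclusion.* If $G$ is abelian, then $N=G$. Hence $t=1$, $d=n$ and $m=n-1$.

Otherwise, choose a commutator $z\ne e$. It lies in $N$, so $\operatorname{Tr}v_0(z)=-t$. By (18), $v_0(z)$ is a root of unity times the identity of an $m$-dimensional space. Therefore
$$v_0(z)=-\mathrm{id}_W,\qquad m=t,\qquad d=2t,\qquad |N|=2,\qquad n=2t^2.\tag{19}$$
So $Z(G)=[G,G]=\{e,z\}$. By (18), $\chi(g,h)$ is $1$ if $g$ and $h$ commute and $-1$ otherwise. Hence $\chi(g^2,h)=1$ for all $g,h$, so every square is central. Thus $G$ is an extra-special 2-group, and (19) gives $m=2^a$ and $n=2^{2a+1}$ with $a\geq1$. ∎

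In this last case $\dim v_0(G)'=|N|-1=1$, so $v_0$ is irreducible.

## 4. At most three categories for each extra-special group

Let $G$ be an extra-special 2-group and let $\mathcal C$ be a pseudo-unitary near-group category with group $G$. We are then in the last case of Section 3.

### 4.1. The rotation is a scalar

The operator $v_0(g)v_1(g)$ lies in $v_0(G)'$, so it is a scalar. So is $v_0(g)^2$. Hence $R^{-1}v_0(g)R=v_1(g)=\lambda\,v_0(g)$ for a scalar $\lambda$ depending on $g$. Squaring gives $\lambda^2=1$, and $R^3=\varepsilon$ gives $\lambda^3=1$. So $\lambda=1$, and by Schur's lemma
$$R=\xi\,\mathrm{id}_W,\qquad \xi^3=\varepsilon.$$

Write $gT$ for $v_0(g)T=TU_g$. We claim that
$$l_g(1_g\otimes T)(l_g^{-1}\otimes1)=gT,\qquad r_g(T\otimes1_g)(1\otimes r_g^{-1})=g^{-1}T.\tag{20}$$
Call the left sides $T_1$ and $T_2$. Using (5), and then $p(T\otimes1)=\xi\,p(1\otimes T)$, we get
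$$p(1\otimes T_1)=p(1\otimes T)X_g=p(1\otimes gT),\qquad p(T_2\otimes1)=p(T\otimes1)Y_g^{-1}=p(g^{-1}T\otimes1).$$
This proves (20).

For $x:\rho^i\to\rho^j$ with $i,j\ge1$, put
$$\alpha_g(x)=(l_g\otimes\mathrm{id})(1_g\otimes x)(l_g^{-1}\otimes\mathrm{id}).$$
The linear operation $\alpha_g$ respects composition and satisfies $\alpha_g(x\otimes1)=\alpha_g(x)\otimes1$. It fixes every morphism of the form $1\otimes y$, including every scalar in $\operatorname{End}(\rho)$. By (20), $\alpha_g(T)=gT$, and hence $\alpha_g(T^\vee)=(gT)^\vee$. Consequently, for $S,T,S',T'\in W$,
$$\beta(gS,gT)=\beta(S,T),\tag{21}$$
$$S(T\otimes1)(1\otimes T'^\vee)S'^\vee=0.\tag{22}$$
To see (22), note that the left side is a scalar, so $\alpha_z$ fixes it. But $\alpha_z$ changes the sign of exactly three of its four factors.

### 4.2. All the associators

For simple objects $\sigma_1,\sigma_2,\sigma_3,\tau$, composition identifies $\operatorname{Hom}(\sigma_1\otimes\sigma_2\otimes\sigma_3,\tau)$ with each of
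$$\bigoplus_\sigma\operatorname{Hom}(\sigma\otimes\sigma_3,\tau)\otimes\operatorname{Hom}(\sigma_1\otimes\sigma_2,\sigma),\qquad \bigoplus_\sigma\operatorname{Hom}(\sigma_1\otimes\sigma,\tau)\otimes\operatorname{Hom}(\sigma_2\otimes\sigma_3,\sigma),$$
where $\sigma$ runs over the simple objects. The resulting isomorphisms from the first sum to the second are the *associators*, or $6j$-symbols [EGNO, §4.9].

They determine the category, in the following standard sense. A bijection between the simple objects of two fusion categories, together with linear isomorphisms of the spaces $\operatorname{Hom}(\sigma_1\otimes\sigma_2,\sigma)$ that intertwine the associators, defines a tensor equivalence. If the categories and these isomorphisms are unitary, so is the equivalence.

In $\mathcal C$, the nonzero spaces $\operatorname{Hom}(\sigma_1\otimes\sigma_2,\sigma)$ are $W$ and the lines spanned by $\mu_{g,h}$, $l_g$, $r_g$ and $p_g$.

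**Lemma 3.** *In these coordinates, the associators depend only on $G$, the $G$-module $W$, the form $\beta$ and the scalar $\xi$.*

*Proof.* These data determine $\chi$, $d=2m$ and $\varepsilon=\xi^3$. Equations (6) and (7) give the associators of all triples containing at most one $\rho$. For triples containing exactly two, they are as follows.

| triple | invertible target | target $\rho$ |
|---|---|---|
| $(g,\rho,\rho)$ | $p_{gh}(l_g\otimes1)=\mu_{g,h}(1_g\otimes p_h)$ | $(gT)(l_g\otimes1)=l_g(1_g\otimes T)$ |
| $(\rho,g,\rho)$ | $p_h(r_g\otimes1)=\chi(g,h)\,p_h(1\otimes l_g)$ | $T(r_g\otimes1)=(gT)(1\otimes l_g)$ |
| $(\rho,\rho,g)$ | $\mu_{h,g}(p_h\otimes1_g)=p_{hg}(1\otimes r_g)$ | $r_g(gT\otimes1_g)=T(1\otimes r_g)$ |

The middle row restates (12) and the definition of $gT$. The other two entries with target $\rho$ restate (20). The top left entry follows from (6) and the first expression in (10). The bottom left entry follows from (7) and the second expression in (10).

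For the triple $(\rho,\rho,\rho)$ with target $g$, equations (10) and (20) give
$$p_g(gT\otimes1)=\bigl(1_g\otimes p(T\otimes1)\bigr)(l_g^{-1}\otimes1\otimes1)=\xi\,p_g(1\otimes T).$$

There remains $\operatorname{Hom}(\rho^3,\rho)$. The next table gives the scalar obtained by composing each row morphism $\rho^3\to\rho$ with each column morphism $\rho\to\rho^3$.

| | $X_h^{-1}(1\otimes q)$ | $(1\otimes T'^\vee)S'^\vee$ |
|---|---|---|
| $r_g(1\otimes p_g)$ | $\varepsilon d\,\delta_{g,h}$ | $0$ |
| $S(1\otimes T)$ | $0$ | $\beta(S,S')\beta(T,T')$ |
| $l_g(p_g\otimes1)$ | $\chi(g,h)$ | $\xi^{-1}\beta(gT',S')$ |
| $S(T\otimes1)$ | $\beta(S,h^{-1}T)$ | $0$ |

We verify it row by row.

1. The first entry follows from (11), (2) and (14). The second vanishes because $p_gT'^\vee\in\operatorname{Hom}(\rho,g)=0$.
2. The first entry vanishes by (13), because $Tq_h\in\operatorname{Hom}(h,\rho)=0$. The second follows from the definition of $\beta$.
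3. By (11), the row morphism is $(p\otimes1)Y_g^{-1}$. The first entry follows from (9), (8) and (1), since $\chi=\pm1$. For the second, (21) gives $U_g^{-1}T'^\vee=(gT')^\vee$, as both sides have the same composite with every element of $W$. Now apply the middle identity of (3).
4. The first entry is $S(TU_h^{-1})^\vee=\beta(S,h^{-1}T)$. The second is (22).

The first two rows come from the second direct sum above, and they show that it pairs nondegenerately with the columns. The last two rows come from the first direct sum. So the table determines the associator. ∎

### 4.3. The upper bound

Let $\mathcal C$ and $\mathcal C'$ be two such categories with group $G$. By (16) and (19), the irreducible $G$-modules $W$ and $W'$ have the same character, so there is a $G$-isomorphism $\Phi:W\to W'$. An invariant bilinear form on an irreducible module is unique up to a scalar. By (21), we can therefore rescale $\Phi$ so that it carries $\beta$ to $\beta'$.

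Lemma 1 now gives $\varepsilon=\varepsilon'$. Thus $\varepsilon$ depends only on $G$, and its cube root $\xi$ has only three possible values. If $\xi=\xi'$, Lemma 3 shows that $\Phi$, together with the obvious matching of the basis vectors $\mu_{g,h},l_g,r_g,p_g$, defines a tensor equivalence.

Suppose that both categories are unitary. In each, choose the $l_g$ unitary and normalize $pp^*=d$, so that $q=\varepsilon p^*$. Each $r_g$ is a scalar multiple of a unitary, and it is unitary because $U_g$ has finite order. The $\mu_{g,h}$ are unitary by (6), and $p_gp_g^*=d$ by (10).

It remains to check that $\Phi$ is unitary. The group $G$ acts unitarily on $W$ for the inner product $ST^*$. By (2),
$$(T^\vee)^*T^\vee=d^{-1}\operatorname{tr}(T^*T)=TT^*.$$
So $\beta$ has norm 1, and likewise $\beta'$. By Schur's lemma $\Phi$ is a multiple of a unitary, and since it carries $\beta$ to $\beta'$, it is unitary. We have proved the following.

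**Proposition 4.** *For each extra-special 2-group $G$, there are at most three pseudo-unitary near-group categories with group $G$ up to tensor equivalence, and at most three unitary ones up to unitary tensor equivalence.* ∎

## 5. Existence

There are exactly two extra-special groups of each order $2^{2a+1}$ with $a\ge1$ [R, Exercise 5.3.7]. By Proposition 4, it therefore suffices to find six inequivalent unitary categories for that order.

### 5.1. Two general facts

Let $L$ be a finite group and $\omega$ a normalized 3-cocycle on $L$ with values in the circle group $\mathbb T$. Let $A\le L$, and let $\psi$ be a normalized $\mathbb T$-valued 2-cochain on $A$ with coboundary $\omega|_A$. The bimodules over the twisted group algebra $\mathbb C^\psi[A]$ in $\mathrm{Vec}_L^\omega$ form a fusion category $\mathcal C(L,\omega,A,\psi)$, Morita equivalent to $\mathrm{Vec}_L^\omega$. It is unitary, because $\mathbb C^\psi[A]$ is a Q-system in a unitary fusion category [BKLR, Chapter 3].

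**(F1)** (Ostrik [O1, §3.1]; see also [EGNO, Example 9.7.4].) The simple objects of $\mathcal C(L,\omega,A,\psi)$ correspond to pairs $(AsA,\pi)$. Here $AsA$ is a double coset with a chosen representative $s$, and $\pi$ is an irreducible projective representation of $A^s=A\cap sAs^{-1}$ with 2-cocycle
$$\psi^s(x,y)=\psi(x,y)\,\psi(\bar y,\bar x)\,\frac{\omega(x,y,s)\,\omega(x,ys,\bar y)}{\omega(xys,\bar y,\bar x)},\qquad \bar x=s^{-1}x^{-1}s.$$
The corresponding object has dimension $[A:A^s]\dim\pi$.

**(F2)** (Ng–Schauenburg [NS1, Theorem 4.1], [NS2, Proposition 7.1]; see Shimizu [Sh, §§2–3].) For each $k\geq1$, the number
$$\nu_k=\sum_{x\in L,\ x^k=e}\ \prod_{j=1}^{k-1}\omega(x,x^j,x)$$
depends only on the Morita class of $\mathrm{Vec}_L^\omega$. It is the sum of the $k$-th Frobenius–Schur indicators of the simple objects. In particular, it is an invariant of the fusion category $\mathcal C(L,\omega,A,\psi)$.

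### 5.2. Six categories

Fix $a\ge1$ and put $t=2^a$. Let
$$M=\{(x_1,x_2,x_3)\in(\mathbb F_2^a)^3:\ x_1+x_2+x_3=0\},\qquad L=M\rtimes S_3,$$
where $S_3$ permutes the coordinates. Then $|M|=t^2$ and $|L|=6t^2$. The three subgroups $M_i=\{x\in M:x_i=0\}$ have order $t$ and intersect pairwise trivially.

Let $\tau=(2\,3)$ and $B=M\rtimes\langle\tau\rangle$. For $x\in M$ we have $x+\tau(x)=(0,x_1,x_1)$. Hence $M_1$ is central in $B$ and $B/M_1$ is abelian. Choose $x\in M$ with $x_1\ne0$ and put $u=x\tau$, so that $u^2$ is a nontrivial element of $M_1$. Let $D$ be a complement to $\langle u^2\rangle$ in $M_1$, and set
$$A=M_1\langle u\rangle=D\times\langle u\rangle.$$
Then $A$ is abelian of order $2t$, both $A$ and $D$ are normal in $B$, and $A/D\cong\mathbb Z/4$.

Recall that $H^3(S_3,\mathbb T)\cong\mathbb Z/6$, and that restriction identifies it with $H^3(\mathbb Z/2,\mathbb T)\times H^3(\mathbb Z/3,\mathbb T)$; see [CGR] or [O1, §4]. For each of the six classes, choose a normalized cocycle $\omega$ and inflate it to $L$.

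The restriction $\omega|_A$ is inflated along $A\to A/D\cong\mathbb Z/4\to\langle\tau\rangle$. Inflation from $\mathbb Z/2$ to $\mathbb Z/4$ is zero on $H^3(-,\mathbb T)=H^4(-,\mathbb Z)$. Indeed, the generator is the square of the degree-two generator, which inflates to a class $2c$, and $(2c)^2=4c^2=0$. So we can choose $\psi$ inflated from $A/D$. Put
$$\mathcal C_\omega=\mathcal C(L,\omega,A,\psi).$$

**Each $\mathcal C_\omega$ is a near-group category.** The subgroup $B$ is a union of $t$ double cosets $AsA=sA$, each with $A^s=A$. For $s\in B$, the formula in (F1) shows that $\psi^s$ is inflated from the cyclic group $A/D$. It is therefore a coboundary. Since $A$ is abelian, each of these double cosets contributes $2t$ invertible objects, for a total of $2t^2$.

If $s\notin B$, the images of $A$ and $sAs^{-1}$ in $S_3$ are distinct subgroups of order 2. Hence $A^s=M_1\cap M_i$ for some $i\ne1$, which is trivial. So $|AsA|=4t^2=|L\setminus B|$. There is thus exactly one further simple object, and it has dimension $2t$.

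Therefore $\mathcal C_\omega$ is a unitary near-group category with $n=2t^2$, $d=2t$ and $m=t$. Since $m\ne n-1$, part (b) shows that its group is extra-special of order $2^{2a+1}$.

**The six categories are inequivalent.** For $k=2,3$, let
$$w_k=\prod_{j=1}^{k-1}\omega(x,x^j,x),$$
where $x\in S_3$ has order $k$. This product is the usual isomorphism from $H^3(\langle x\rangle,\mathbb T)$ to the group of $k$-th roots of unity. It does not depend on $x$, because elements of order $k$ in $S_3$ are conjugate and inner automorphisms act trivially on cohomology. So the six classes give six different pairs $(w_2,w_3)$.

The solutions of $x^2=e$ in $L$ are the $t^2$ elements of $M$ and $t$ elements above each transposition. The solutions of $x^3=e$ are the identity and the $2t^2$ elements above the 3-cycles. Hence
$$\nu_2=t^2+3t\,w_2,\qquad \nu_3=1+2t^2w_3.$$
By (F2), the six categories $\mathcal C_\omega$ are pairwise inequivalent.

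### 5.3. Proof of (c)

The six categories are distributed between two groups, and Proposition 4 allows at most three for each. So each extra-special 2-group has exactly three pseudo-unitary near-group categories up to tensor equivalence, and exactly three unitary ones up to unitary tensor equivalence. This completes the proof of the Theorem for pseudo-unitary categories, and in particular of [I, Theorem 1.1].

Finally, the count does not change if all fusion categories are allowed. By the version of (a) without unitarity due to Nikshych and Ostrik [O2, Appendix], a nonabelian $G$ forces $d$ to be rational, and then $\mathcal C$ is pseudo-unitary. This last extension is the only place where we use [O2]. ∎
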